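\documentclass[reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\des}{des}

\title[Derangement descent polynomials]{Real-rooted derangement descent
  polynomials from Rolle's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof that the descent polynomials of derangements have
  only real zeros, a statement conjectured by S.~Fu, Z.~Lin, and J.~Zeng and
  first proved by P.~Alexandersson.  The proof is an induction on a one-sided
  inequality between the zeros of consecutive polynomials.  Apart from the
  known recurrence, it needs only Rolle's theorem and the intermediate value
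  theorem.  It also shows that the zeros are simple, except for derangements
  of four letters.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

The Eulerian polynomials are real-rooted because their recurrence forces each
one to alternate in sign at the zeros of its predecessor.  When only
derangements are counted, the recurrence acquires an extra term of alternating
sign.  Consecutive polynomials then need not interlace, and the classical
induction breaks down.

S.~Fu, Z.~Lin, and J.~Zeng found this recurrence, used it to prove
unimodality, and conjectured real-rootedness
\cite[Lemma~4.1 and Conjecture~5.2]{FuLinZeng2018}.  P.~Alexandersson
established the conjecture for derangements
\cite[Theorem~2.1]{Alexandersson2026}, and his is the only earlier proof we
know.  It shows at each step that three auxiliary polynomials are pairwise
compatible, with a separate lemma for each pair.  It relies on the
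finite-symbol theorem of J.~Borcea and P.~Br\"and\'en
\cite{BorceaBranden2009}, the Hermite--Biehler theorem, and the compatibility
theorem of M.~Chudnovsky and P.~Seymour \cite{ChudnovskySeymour2007}.

We replace those lemmas and theorems by one sign computation,
Lemma~\ref{lem:comparison}.  The new idea is the induction hypothesis.
Although interlacing fails, half of its inequalities survive: the
\((i+1)\)st largest zero of each reciprocal polynomial lies below the
\(i\)th largest zero of the preceding one.  This half is enough to reproduce
itself.  All inequalities between zeros that we obtain are strict, so no
perturbation argument is needed, and simplicity of the zeros comes as a
by-product.

Several ingredients are borrowed.  The reciprocal polynomials, the operator
\(L_n\), the decomposition \eqref{eq:twoSummands}, and the use of the common
derivative of two polynomials that differ by a constant all come from
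\cite[Section~2]{Alexandersson2026}.  We derive the identities we need and
assume no result of that paper.  The termwise comparison of logarithmic
derivatives in Lemma~\ref{lem:comparison} is the standard reason why critical
points move monotonically with the zeros; for this monotonicity, see
T.~Popoviciu~\cite{Popoviciu1960} and B.~Anderson~\cite{Anderson1993}.
Locating zeros by sign alternation is classical, and is treated systematically
by L.~L.~Liu and Y.~Wang~\cite{LiuWang2007}.

The whole proof is in Section~\ref{sec:derangement}.  In
Section~\ref{sec:largerFamily}, we apply the same lemma to Alexandersson's
one-parameter extension.

\section{Derangement descent polynomials}
\label{sec:derangement}

A \emph{derangement} of \(\{1,\dotsc,n\}\) is a permutation
\(\pi=\pi_1\dotsm\pi_n\) with \(\pi_i\ne i\) for all \(i\).  Let
\(\des(\pi)\) count the indices \(i<n\) with \(\pi_i>\pi_{i+1}\), and put
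\[
  D_n(t)\coloneqq\sum_{\pi}t^{\des(\pi)},
\]
where the sum runs over these derangements.

\begin{theorem}
  \label{thm:main}
  Let \(n\geq2\).  All zeros of \(D_n(t)\) are real and nonpositive.  They
  are simple unless \(n=4\), in which case \(D_4(t)=t(t+2)^2\).
\end{theorem}

The one result we quote is the recurrence \cite[Lemma~4.1]{FuLinZeng2018}:
\(D_1=0\) and, for \(n\geq2\),
\begin{equation}
  D_n=\bigl(1+(n-1)t\bigr)D_{n-1}+t(1-t)D_{n-1}'+(-1)^nt^{n-1}.
  \label{eq:recurrence}
\end{equation}
Zeros are always counted with multiplicity.  If \(f\) is real-rooted, then
\(r_i(f)\) denotes its \(i\)th largest zero.

\subsection{Reciprocal form}

The polynomial \(Q_n(x)\coloneqq x^{n-1}D_n(1/x)\) has nonnegative
coefficients.  Substituting \(t=1/x\) in \eqref{eq:recurrence} turns the extra
term into a constant:
\begin{equation}
  Q_n=\bigl(1+(n-1)x\bigr)Q_{n-1}+x(1-x)Q_{n-1}'+(-1)^n.
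  \label{eq:reciprocal}
\end{equation}
In particular,
\begin{equation}
  Q_2=1,\qquad Q_3=2x,\qquad Q_4=(1+2x)^2,\qquad Q_5=4x(3+6x+2x^2).
  \label{eq:initial}
\end{equation}
For a polynomial \(f\), put
\begin{equation}
  L_nf\coloneqq nf+(1-x)f'
  =(1-x)^{n+1}\left(\frac{f}{(1-x)^n}\right)'.
  \label{eq:operator}
\end{equation}
If \(f\) has degree \(d<n\), then \(L_n\) keeps the degree and multiplies the
leading coefficient by \(n-d>0\).  Expanding both sides shows that
\begin{equation}
  L_n(xf)=\bigl(1+(n-1)x\bigr)f+x(1-x)f'=f+xL_{n-1}f.
  \label{eq:twoForms}
\end{equation}
We read \eqref{eq:reciprocal} through the left side of \eqref{eq:twoForms} at
index \(n\), and through the right side at index \(n+1\).  This gives
\begin{align}
  L_n(xQ_{n-1})&=Q_n-(-1)^n,
  \label{eq:constantDifference}\\
  Q_{n+1}&=Q_n+xL_nQ_n-(-1)^n=L_n(xQ_{n-1})+xL_nQ_n.
  \label{eq:twoSummands}
\end{align}

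\subsection{The comparison lemma}

To locate the zeros of \(Q_{n+1}\), we evaluate \eqref{eq:twoSummands} where
its last summand vanishes.  In the following lemma, \(f\) and \(g\) play the
roles of \(Q_n\) and \(xQ_{n-1}\).

\begin{lemma}
  \label{lem:comparison}
  Let \(f\) and \(g\) be real-rooted polynomials of degree \(d\), where
  \(1\leq d<n\), with positive leading coefficients and with zeros
  \(\alpha_1>\dotsb>\alpha_d\) and \(\beta_1\geq\dotsb\geq\beta_d\),
  respectively.  Assume that
  \begin{enumerate}
    \item \(\alpha_j\leq\beta_j\leq0\) for all \(j\), and
      \(\alpha_j<\beta_j\) for some \(j\);
    \item \(L_ng-f\) is constant.
  \end{enumerate}
  Then \(h\coloneqq L_ng+xL_nf\) has degree \(d+1\), its zeros are real and
  simple, and \(r_{i+1}(h)<\alpha_i\) for \(1\leq i\leq d\).
\end{lemma}

\begin{proof}
  By Rolle's theorem, the \(d-1\) zeros of \(f'\) are points
  \(\mu_i\in(\alpha_{i+1},\alpha_i)\), \(1\leq i<d\).  Put
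  \(\mu_d=-\infty\).  By \eqref{eq:operator}, the polynomial \(L_nf\) has sign
  \((-1)^{i-1}\) at \(\alpha_i\) and sign \((-1)^i\) at \(\mu_i\); for
  \(i=d\), the latter is its sign near \(-\infty\).  Hence it has a zero
  \(z_i\in(\mu_i,\alpha_i)\) for each \(1\leq i\leq d\).  We claim that
  \begin{equation}
    (-1)^i(L_ng)(z_i)>0.
    \label{eq:sign}
  \end{equation}
  Fix \(i\) and write \(z=z_i\).  Since \(\beta_i\geq\alpha_i>z\), the
  polynomial \(g\) has at least \(i\) zeros greater than \(z\).

  Suppose first that \(g\) has no further zero in \([z,\infty)\).  Then
  \(g(z)\) has sign \((-1)^i\).  For every \(j\), the points \(\alpha_j\) and
  \(\beta_j\) lie on the same side of \(z\), so
  \(1/(z-\beta_j)\geq1/(z-\alpha_j)\).  By (1), at least one of these
  inequalities is strict.  As \(1-z>0\), we get
  \[
    \frac{(L_ng)(z)}{g(z)}
    =n+\sum_{j=1}^d\frac{1-z}{z-\beta_j}
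    >n+\sum_{j=1}^d\frac{1-z}{z-\alpha_j}
    =\frac{(L_nf)(z)}{f(z)}=0,
  \]
  which gives \eqref{eq:sign}.

  Otherwise \(i<d\) and \(z\leq\beta_{i+1}\).  We apply Rolle's theorem, with
  multiplicities, to the zeros \(\beta_1,\dotsc,\beta_{i+1}\) of
  \(g/(1-x)^n\).  Since \(\beta_i>z\), equation~\eqref{eq:operator} shows that
  \(L_ng\) has at least \(i\) zeros in \((z,\infty)\).  By (2), the derivative
  of \(L_ng\) is \(f'\), whose only zeros in \([z,\infty)\) are
  \(\mu_1,\dotsc,\mu_{i-1}\).  By Rolle's theorem again, \(L_ng\) has at most
  \(i\) zeros in \([z,\infty)\).  It is therefore nonzero at \(z\) and has
  exactly \(i\) zeros in \((z,\infty)\).  Its leading coefficient is positive,
  so \eqref{eq:sign} holds in this case too.

  Finally, \(h\) has degree \(d+1\) and positive leading coefficient, and
  \(h(z_i)=(L_ng)(z_i)\).  By \eqref{eq:sign}, its signs at
  \(+\infty,z_1,\dotsc,z_d,-\infty\) alternate.  Thus \(h\) has one simple
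  zero in each of the \(d+1\) intervals between these points, and
  \(r_{i+1}(h)<z_i<\alpha_i\).
\end{proof}

\subsection{The induction}

\begin{proposition}
  \label{prop:oneSided}
  For \(n\geq5\), the polynomials \(Q_{n-1}\) and \(Q_n\) are real-rooted of
  degrees \(n-3\) and \(n-2\), the zeros of \(Q_n\) are simple, and
  \begin{equation}
    r_{i+1}(Q_n)<r_i(Q_{n-1})\qquad(1\leq i\leq n-3).
    \label{eq:oneSided}
  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:initial}, the polynomial \(Q_4\) has a double zero at \(-1/2\),
  while \(Q_5\) vanishes at \(0\) and at the two points
  \((-3\pm\sqrt3)/2<-1/2\).  This is the case \(n=5\).

  Given the statement for \(n\), take \(f=Q_n\), \(g=xQ_{n-1}\), and
  \(d=n-2\) in Lemma~\ref{lem:comparison}.  Both polynomials have nonnegative
  coefficients, so their zeros are nonpositive.  We have
  \(\beta_1=0\geq\alpha_1\), and \eqref{eq:oneSided} says that
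  \(\beta_j>\alpha_j\) for \(2\leq j\leq d\).  Thus (1) holds, and (2) follows
  from \eqref{eq:constantDifference}.  By \eqref{eq:twoSummands}, we have
  \(h=Q_{n+1}\), so the conclusion of the lemma is the statement for \(n+1\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By \eqref{eq:initial} and Proposition~\ref{prop:oneSided}, each \(Q_n\) with
  \(n\geq2\) has degree \(n-2\) and real zeros, which are simple if \(n\ne4\).
  They are nonpositive because the coefficients are nonnegative.  If \(c\) is
  the leading coefficient of \(Q_n\), then
  \[
    D_n(t)=t^{n-1}Q_n(1/t)=c\,t\prod_{i=1}^{n-2}\bigl(1-r_i(Q_n)\,t\bigr),
  \]
  and the theorem follows.
\end{proof}

The inequalities \eqref{eq:oneSided} cannot be completed to interlacing.  For
example, \(Q_6=1+24x+120x^2+104x^3+16x^4\) is positive at \(0\) and \(-1/2\)
and negative at \(-1/10\).  It therefore has two zeros in \((-1/2,0)\), where
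\(Q_5\) has none.

\section{A one-parameter extension}
\label{sec:largerFamily}

Alexandersson obtains his theorem from a statement about a larger family
\cite[Theorem~2.6]{Alexandersson2026}.  We did not need this family above, but
our lemma covers it as well.  For real \(b>0\), define
\[
  F_0\coloneqq1,
  \qquad
  F_r\coloneqq L_{b+r}(xF_{r-1})+(-1)^r\quad(r\geq1).
\]
His polynomials \(Q_r^{(a)}\) correspond to the integers \(b=a+1\geq2\), and
\(b=2\) gives \(F_r=Q_{r+2}\).  Neither \eqref{eq:twoForms} nor the proof of
Lemma~\ref{lem:comparison} requires \(n\) to be an integer.  As in
\eqref{eq:twoSummands}, we have \(F_{r+1}=G_{r,1}\) for \(r\geq1\), where
\[
  G_{r,\lambda}\coloneqq L_{b+r}(xF_{r-1})+\lambda xL_{b+r}F_r.
\]

\begin{theorem}
  \label{thm:largerFamily}
  Let \(b>0\).  Each \(F_r\) has degree \(r\) and only nonpositive real zeros,
  which are simple if \(r\ne2\).  For \(r\geq1\), every nonnegative linear
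  combination of \(L_{b+r}(xF_{r-1})\) and \(xL_{b+r}F_r\) is real-rooted.
\end{theorem}

\begin{proof}
  We have \(F_1=bx\) and \(L_nx^k=(n-k)x^k+kx^{k-1}\).  The identity
  \(F_{r+1}=G_{r,1}\) then shows inductively that \(F_r\) has degree \(r\) and
  nonnegative coefficients.  For \(\lambda>0\), we compute
  \begin{align*}
    G_{1,\lambda}&=(1+bx)(1+\lambda bx),\\
    G_{2,\lambda}&=x\bigl(b(2+bx)+\lambda(1+bx)(3b+2+b^2x)\bigr).
  \end{align*}
  The quadratic factor of \(G_{2,\lambda}\) has positive leading coefficient,
  equals \(b\) at \(-1/b\), and equals \(-\lambda(b+2)\) at \(-2/b\).  It thus
  has two distinct zeros below \(-1/b\), which is the double zero of
  \(F_2=(1+bx)^2\).  Hence the zeros of \(F_3\) are real and simple, and
  \(r_{i+1}(F_3)<r_i(F_2)\) for \(i=1,2\).  The induction in
  Proposition~\ref{prop:oneSided} now applies for \(r\geq3\), with \(f=F_r\),
  \(g=xF_{r-1}\), \(d=r\), and \(n=b+r\).  This proves the first assertion.

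  The last paragraph of the proof of Lemma~\ref{lem:comparison} is unaffected
  if \(xL_nf\) is multiplied by \(\lambda>0\).  Together with the two displayed
  cases, this shows that \(G_{r,\lambda}\) is real-rooted for all \(r\geq1\)
  and \(\lambda>0\).  The individual summands are the limits of
  \(G_{r,\lambda}\) as \(\lambda\to0\) and of \(G_{r,\lambda}/\lambda\) as
  \(\lambda\to\infty\), so they are real-rooted by Hurwitz's theorem.
\end{proof}

\end{document}
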